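\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\makeatletter
\let\c@equation\c@theorem
\makeatother
\renewcommand{\theequation}{\thetheorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\fix}{fix}
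\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Approximating $L^2$-signatures by twisted signatures\\ without arithmetic conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a $4n$-dimensional Poincar\'e pair $(X,Y)$ with a $\Gamma$-covering $(\overline X,\overline Y)$, and finite-dimensional unitary representations $\rho_k$ of $\Gamma$ whose images are finite or, more generally, amenable. We show that
\[
\sign^{(2)}(\overline X,\overline Y)=\lim_{k\to\infty}\frac{\sign(X,Y;\rho_k)}{\dim\rho_k}
\]
holds for all such pairs if and only if the real parts of the normalized characters of the $\rho_k$ converge to the regular character. Nothing is assumed about fields of definition or Galois conjugates. The regular representations of a tower of finite quotients give the theorem of L\"uck and Schick. For $\Gamma=SL_3(\Z)$ the formula holds along every sequence of irreducible representations whose dimensions tend to infinity.

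We also treat Betti numbers, $\eta$-invariants, other limit characters and complex coefficients, and we estimate the speed of convergence.
\end{abstract}

\noindent
Key words: $L^2$-signature, twisted signature, character, L\"uck approximation.\\
2020 mathematics subject classification: 57P10, 20C07, 58J28

\setcounter{section}{-1}
\section{Introduction}

We begin by fixing notation. Let $\Gamma$ be a discrete group. Its \emph{regular character} $\delta$ is the characteristic function of $\{1\}\subset\Gamma$. Unless stated otherwise, a \emph{representation} is a homomorphism $\rho\colon\Gamma\to U(d)$ with $1\le d<\infty$, and $\chi_\rho:=\frac1d\tr\rho$ is its normalized character. A \emph{pair over $\Gamma$} is a pair $(X,Y)$ of finite $CW$-complexes together with a $\Gamma$-covering $(\overline X,\overline Y)$, which may be disconnected. Poincar\'e pairs are understood with rational coefficients, as in \cite{LS}. A representation $\rho$ defines a flat unitary bundle on $X$, hence twisted Betti numbers $b_p(X,Y;\rho)$ and, for a $4n$-dimensional Poincar\'e pair, a twisted signature $\sign(X,Y;\rho)$.

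Our main result is the following.

\begin{theorem}\label{main}
For a sequence $(\rho_k)_{k\ge1}$ of representations of $\Gamma$ with amenable images, the following are equivalent.
\begin{enumerate}
\item[(a)] $\Real\chi_{\rho_k}(g)\to0$ for every $g\ne1$.
\item[(b)] For every $n\ge1$ and every $4n$-dimensional Poincar\'e pair over $\Gamma$,
\[
\lim_{k\to\infty}\frac{\sign(X,Y;\rho_k)}{\dim\rho_k}=\sign^{(2)}(\overline X,\overline Y).
\]
\end{enumerate}
If they hold, then also $b_p(X,Y;\rho_k)/\dim\rho_k\to b_p^{(2)}(\overline X,\overline Y)$ for every pair over $\Gamma$ and every $p$.
\end{theorem}

Amenability refers to the image as a discrete group. The hypothesis covers all representations of finite or solvable quotients, and all representations induced from one-dimensional representations of subgroups of finite index. By the Tits alternative \cite{Tits} it holds for every representation if $\Gamma$ has no non-abelian free subgroup.

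The theorem of L\"uck and Schick \cite[Theorem 0.1]{LS} is the case $\rho_k=\C[\Gamma/\Gamma_k]$, where $(\Gamma_k)$ is a descending sequence of normal subgroups of finite index with trivial intersection. The signature of the finite covering $(X_k,Y_k)=(\overline X,\overline Y)/\Gamma_k$ is the sum of $\dim\rho\cdot\sign(X,Y;\rho)$ over the irreducible representations $\rho$ of $\Gamma/\Gamma_k$. So their theorem describes an average of twisted signatures, whereas Theorem \ref{main} applies to the individual terms. For some groups it gives the asymptotics of all of them.

\begin{corollary}\label{SL}
Let $\Gamma=SL_m(\Z)$ with $m\ge3$ odd, and let $(X,Y)$ be a $4n$-dimensional Poincar\'e pair over $\Gamma$. For each $\epsilon>0$ there is $d_0$ such that every irreducible representation $\rho$ with $\dim\rho\ge d_0$ satisfies
\[
\abs{\frac{\sign(X,Y;\rho)}{\dim\rho}-\sign^{(2)}(\overline X,\overline Y)}<\epsilon .
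\]
\end{corollary}

Most earlier work on this problem concerns Betti numbers. L\"uck's theorem \cite{Lueck} was extended to non-normal subgroups by Farber \cite{Farber}, to sofic approximations by Elek and Szab\'o \cite{ES}, and from there to matrices over $\C\Gamma$ by Jaikin-Zapirain \cite{Jaikin}. These extensions deal with permutation representations. The results closest to ours are those of Farber \cite[Theorem 9.2]{Farber} and Kionke \cite[Section 3]{Kionke} on more general sequences with convergent characters. Farber assumes that the representations are defined over the integers of number fields of bounded degree, and he imposes a condition on their Galois conjugates. Kionke uses representations with finite image which are defined over number fields of bounded degree. Both allow other limits than $\delta$, and Farber shows that in this generality his conditions cannot be dropped \cite[\S10]{Farber}.

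Theorem \ref{main} says that for the limit $\delta$ and amenable images no such conditions are needed. To our knowledge this is new already for Betti numbers and finite images. Under condition (a) the fields of definition can have unbounded degree, and Galois conjugates of the characters can converge to the trivial character, see Remark \ref{examples}.

The proof works for a larger class of limits. A \emph{character} of $\Gamma$ is a positive definite class function $\tau$ with $\tau(1)=1$. It determines a finite von Neumann algebra with a trace, and hence invariants $b_p^\tau(X,Y)$ and $\sign^\tau(X,Y)$. For $\tau=\delta$ these are the $L^2$-invariants. For $\tau=\chi_\rho$ they are the twisted invariants divided by $\dim\rho$.

\begin{definition}\label{rational}
For a character $\tau$ and $g\in\Gamma$, let $\omega_{\tau,g}$ be the probability measure on $S^1$ with $\int z^j\,d\omega_{\tau,g}=\tau(g^j)$ for all $j\in\Z$. Let $a_q(\tau,g)$ be the measure of the set of primitive $q$-th roots of unity. Put
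\[
\fix_\tau(g):=a_1(\tau,g),\qquad
\tau_\Q(g):=\sum_{q\ge1}a_q(\tau,g)\,\frac{\mu(q)}{\varphi(q)},
\]
where $\mu$ and $\varphi$ are the functions of M\"obius and Euler. We call $\tau$ \emph{rational} if $\tau_\Q=\tau$.
\end{definition}

For $\tau=\chi_\rho$ we write $\fix_\rho(g)$; this is $\dim\ker(\rho(g)-1)/\dim\rho$. Characteristic functions of normal subgroups are rational, and so are the functions which measure the fixed point sets of a probability measure preserving action (Lemma \ref{cyclic}). For rational limits, approximation can be tested on cyclic groups.

\begin{theorem}\label{general}
Let $\tau$ be a rational character and let $\rho_k$ be representations with amenable images. The following are equivalent.
\begin{enumerate}
\item[(a)] $\Real\chi_{\rho_k}\to\tau$ and $\fix_{\rho_k}\to\fix_\tau$ pointwise.
\item[(b)] $\sign(X,Y;\rho_k)/\dim\rho_k\to\sign^\tau(X,Y)$ for every $n\ge1$ and every $4n$-dimensional Poincar\'e pair over $\Gamma$.
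\item[(c)] The convergence in (b) holds for all compact oriented smooth $4$-manifolds $(W,\partial W)$ over $\Gamma$ with $\pi_1(W)\cong\Z$.
\end{enumerate}
They imply $b_p(X,Y;\rho_k)/\dim\rho_k\to b_p^\tau(X,Y)$ for all pairs over $\Gamma$.
\end{theorem}

For finite images we can determine the limit of the Betti numbers in all cases, including those in which it is not given by the limit of the characters.

\begin{theorem}\label{betti}
Let $\rho_k$ be representations with finite images. The numbers $b_p(X,Y;\rho_k)/\dim\rho_k$ converge for all $p$ and all pairs over $\Gamma$ if and only if $\fix_{\rho_k}$ converges pointwise. In that case the functions $(\chi_{\rho_k})_\Q$ converge to a character $\psi$, and the limit is $b_p^\psi(X,Y)$.
\end{theorem}

The idea of the proofs is as follows. If $\rho$ has finite image, the sum of its Galois conjugates is defined over $\Z$ and has the same normalized Betti numbers as $\rho$. Passing to this sum is a familiar device \cite{Farber,DLMSY}. The point here is that its normalized character is $(\chi_\rho)_\Q$, which depends only on the orders of the eigenvalues. It is therefore close to $\delta$ whenever $\chi_\rho$ is, however large the Galois group may be. Signatures are not Galois invariant, but they are recovered from ranks by the semicontinuity argument of \cite{LS}.

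The statement one would like best is Theorem \ref{main} with no hypothesis on the images. We neither prove nor disprove it. Theorem \ref{complex} admits some non-amenable images, namely tensor products with arbitrary representations of bounded dimension. The simplest case which we cannot treat is that of representations induced from arbitrary homomorphisms $\Gamma_k\to SU(2)$.

\textbf{Organization of the paper:} Section \ref{sec:conv} contains the proofs of the results above and an application to $\eta$-invariants. Section \ref{sec:refine} deals with complex coefficients and with the speed of convergence. In particular, it bounds the error in the theorem of L\"uck and Schick by $C/\ln R$ if $\Gamma_k$ has no non-trivial element of word length at most $R$.

\section{Convergence of twisted signatures}\label{sec:conv}

We first translate the problem into one about matrices. Let $\tau$ be a character. The GNS construction gives a Hilbert space $\mathcal H_\tau$ and a finite von Neumann algebra with a faithful normal trace extending $\tau$. We use the associated dimension function, see \cite[Section 2]{Kionke}. A matrix $A$ over $\C\Gamma$ acts on columns with entries in $\mathcal H_\tau$, and $\rk_\tau(A)$ denotes the dimension of the closure of its image. Thus $\rk_\tau(A)=\rk_\tau(A^*A)$. Let $\norm A_1$ be the sum of the absolute values of all coefficients of all entries of $A$. This norm is submultiplicative and bounds the operator norm.

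A selfadjoint matrix $M\in M_r(\C\Gamma)$ has a spectral measure $\nu_{\tau,M}$ of mass $r$ on $[-\norm M_1,\norm M_1]$. It is determined by
\begin{equation}\label{moments}
\int x^j\,d\nu_{\tau,M}=\tau(\Tr M^j)\qquad(j\ge0),
\end{equation}
where $\Tr$ is the sum of the diagonal entries. Set
\[
b^\tau_\pm(M):=\nu_{\tau,M}(\{\pm x>0\}),\qquad
\sign^\tau(M):=b_+^\tau(M)-b_-^\tau(M).
\]
Then $\rk_\tau(M)=b_+^\tau(M)+b_-^\tau(M)=r-\nu_{\tau,M}(\{0\})$. For $\tau=\chi_\rho$ these are the usual invariants of the complex matrix $\rho(M)$, divided by $\dim\rho$, and we write $\rk_\rho$ and $b^\rho_\pm$. By \eqref{moments}, none of these numbers changes if we restrict $\tau$ to a subgroup which contains the supports of the entries.

For a pair over $\Gamma$ let $(C_*,c_*)$ be the based free $\Q\Gamma$-chain complex of $(\overline X,\overline Y)$, and let $r_p$ be the rank of $C_p$. Then
\begin{equation}\label{bettirank}
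b_p^\tau(X,Y)=r_p-\rk_\tau(c_p)-\rk_\tau(c_{p+1}).
\end{equation}
For a $4n$-dimensional Poincar\'e pair, duality followed by the inclusion $X\to(X,Y)$ gives a $\Q\Gamma$-chain map $f_*\colon C^{4n-*}\to C_*$ which is homotopic to its adjoint \cite[Section 1]{LS}. The compression of $f_{2n}$ to the harmonic chains $\ker c_{2n}\cap\ker c_{2n+1}^*\subset\mathcal H_\tau^{r_{2n}}$ is selfadjoint, and $\sign^\tau(X,Y)$ is its signature.

The convergence statements in Theorems \ref{main} and \ref{general} will be deduced from the next result.

\begin{theorem}\label{algebraic}
Let $\tau$ be a rational character. Let $\rho_k$ be representations with amenable images such that $\Real\chi_{\rho_k}\to\tau$ and $\fix_{\rho_k}\to\fix_\tau$ pointwise. Then
\[
\rk_{\rho_k}(A)\to\rk_\tau(A),\qquad b_\pm^{\rho_k}(M)\to b_\pm^\tau(M)
\]
for all matrices $A$ and all selfadjoint matrices $M$ over $\Q\Gamma$.
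\end{theorem}

We need several lemmas. The first one replaces the Poincar\'e pair by a single matrix.

\begin{lemma}\label{border}
For each $4n$-dimensional Poincar\'e pair over $\Gamma$ there is a selfadjoint matrix $M$ over $\Z\Gamma$ such that $\sign^\tau(X,Y)=\sign^\tau(M)$ for all characters $\tau$.
\end{lemma}

\begin{proof}
Write $f=f_{2n}$, $c=c_{2n+1}$ and $H=(f+f^*)/2$, and put
\[
M:=\begin{pmatrix}H&c\\ c^*&0\end{pmatrix}.
\]
Let $E$ and $E'$ be the Hilbert modules of chains in degrees $2n$ and $2n+1$. Let $Z=\ker c^*=(\im c)^\perp\subset E$, and let $H_Z$ be the compression of $H$ to $Z$. The chain homotopy gives $f-f^*=ch+h'c^*$ for some $h$ and $h'$, so $H_Z$ is also the compression of $f$. Since $f$ maps $\im c_{2n}^*$ into $\im c$, the operator $H_Z$ vanishes on the closure of $\im c_{2n}^*$. The orthogonal complement of this closure in $Z$ is the space of harmonic chains. Hence $H_Z$ has signature $\sign^\tau(X,Y)$.

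Put $s=\rk_\tau(c)$. The submodule $Z\oplus E'$ of $E\oplus E'$ has codimension $s$, and the compression of $M$ to it is $H_Z\oplus0$. Its intersection with the positive spectral subspace of $M$ has dimension at least $b_+^\tau(M)-s$. The form is positive definite on this intersection, which therefore projects injectively to the positive spectral subspace of $H_Z$. The same holds for the negative parts, so
\[
b_\pm^\tau(M)\le b_\pm^\tau(H_Z)+s .
\]
If $(x,y)\in\ker M$, then $x\in Z$ and $Hx=-cy$ is orthogonal to $Z$, so $x\in\ker H_Z$. If in addition $x=0$, then $y\in\ker c$. Thus
\[
\dim\ker M\le\dim\ker H_Z+\dim E'-s .
\]
The left sides of these three inequalities add up to $\dim E+\dim E'$. So do the right sides, because $\dim Z+s=\dim E$. Hence all three are equalities, and $M$ has the same signature as $H_Z$. Finally, multiply $M$ by a positive integer to clear denominators.
\end{proof}

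The next lemma is Kazhdan's inequality, together with the concluding step in the proof of \cite[Theorem 0.1]{LS}.

\begin{lemma}\label{semi}
Let characters $\tau_k$ converge pointwise to $\tau$. Then
\[
\liminf_{k\to\infty}\rk_{\tau_k}(A)\ge\rk_\tau(A)
\]
for every matrix $A$ over $\C\Gamma$. If $M$ is selfadjoint and $\rk_{\tau_k}(M)\to\rk_\tau(M)$, then $b_\pm^{\tau_k}(M)\to b_\pm^\tau(M)$. For matrices over $\R\Gamma$ it is enough to assume $\Real\tau_k\to\Real\tau$.
\end{lemma}

\begin{proof}
By \eqref{moments} the measures $\nu_{\tau_k,M}$ converge weakly to $\nu_{\tau,M}$. If $M$ has real coefficients, then $\Tr M^j$ is a selfadjoint element of $\R\Gamma$, so \eqref{moments} involves only the real part of the character. The sets $\{\pm x>0\}$ are open, hence $\liminf b_\pm^{\tau_k}(M)\ge b_\pm^\tau(M)$. Adding these two inequalities for $M=A^*A$ gives the first claim. If the sum $b_+^{\tau_k}(M)+b_-^{\tau_k}(M)$ converges to $b_+^\tau(M)+b_-^\tau(M)$, they force both summands to converge.
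\end{proof}

\begin{definition}
A character $\psi$ is \emph{tame} if for all $r$, all selfadjoint $M\in M_r(\Z\Gamma)$ and all $0<\epsilon<1$
\begin{equation}\label{log}
\nu_{\psi,M}(\{0<\abs x<\epsilon\})\le\frac{r\ln K}{-\ln\epsilon},
\qquad\text{where }K=\max(2,\norm M_1).
\end{equation}
\end{definition}

The following is L\"uck's argument \cite{Lueck}.

\begin{lemma}\label{tame}
The normalized character of a homomorphism $\Gamma\to GL_d(\Z)$ with finite image is tame. If tame characters $\psi_k$ converge pointwise to $\psi$, then $\psi$ is a tame character and $\rk_{\psi_k}(A)\to\rk_\psi(A)$ for every matrix $A$ over $\Q\Gamma$.
\end{lemma}

\begin{proof}
In the first situation $M$ becomes an integer matrix of size $rd$, which is selfadjoint for an invariant inner product. Up to sign, the product of its non-zero eigenvalues is a non-zero coefficient of its characteristic polynomial. If $N$ of them have absolute value less than $\epsilon$, we get $1\le\epsilon^NK^{rd}$. This is \eqref{log}.

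A pointwise limit of characters is a character. The set in \eqref{log} is open, so the inequality passes to weak limits of measures. For the last claim we may assume that $A$ has integer coefficients. With $M=A^*A$ we have
\[
\nu_{\psi,M}(\{0\})\le\liminf_{k\to\infty}\nu_{\psi_k,M}((-\epsilon,\epsilon))
\le\liminf_{k\to\infty}\nu_{\psi_k,M}(\{0\})+\frac{r\ln K}{-\ln\epsilon}.
\]
Letting $\epsilon\to0$ gives $\limsup\rk_{\psi_k}(A)\le\rk_\psi(A)$. Now use Lemma \ref{semi}.
\end{proof}

Characters of representations with finite image need not be tame, as the one-dimensional representations of $\Z$ show. We will apply Lemma \ref{tame} to $(\chi_\rho)_\Q$ instead of $\chi_\rho$.

\begin{lemma}\label{cyclic}
Let $\tau$ and $\tau_k$ be characters.
\begin{enumerate}
\item If $\fix_{\tau_k}$ converges pointwise, so does $(\tau_k)_\Q$. If the first limit is $\fix_\tau$, the second is $\tau_\Q$.
\item If $\Real\tau_k\to\delta$ pointwise, then $\fix_{\tau_k}\to\fix_\delta$ pointwise.
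\item The characteristic function of a normal subgroup is rational, in particular $\delta$ is. So is the character which assigns to $g$ the measure of its fixed point set in a measure preserving action on a standard probability space.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The measure $\omega_{\tau,g^j}$ is the image of $\omega_{\tau,g}$ under $z\mapsto z^j$. Hence $\fix_\tau(g^j)=\sum_{q\mid j}a_q(\tau,g)$, and M\"obius inversion gives
\[
a_q(\tau,g)=\sum_{j\mid q}\mu(q/j)\fix_\tau(g^j).
\]
So each term of the series defining $(\tau_k)_\Q(g)$ converges, and its limit is the corresponding term for $\tau$ if $\fix_{\tau_k}\to\fix_\tau$. The $a_q$ are non-negative with sum at most $1$. Therefore the terms with $q>Q$ contribute at most $\sup_{q>Q}1/\varphi(q)$ in absolute value. This bound does not depend on the character and tends to $0$ as $Q\to\infty$.

2. For $w\in S^1$ and $J\ge1$ we have
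\begin{equation}\label{atom}
\omega_{\tau,g}(\{w\})\le\int\Bigl|\frac1J\sum_{j=0}^{J-1}(z/w)^j\Bigr|^2d\omega_{\tau,g}(z)
=\frac1{J^2}\sum_{i,j=0}^{J-1}w^{j-i}\tau(g^{i-j}).
\end{equation}
Take $w=1$, so that the right side involves only $\Real\tau$. If $g$ has infinite order, we obtain $\limsup\fix_{\tau_k}(g)\le1/J$ for every $J$, and $\fix_\delta(g)=0$. If $g$ has finite order $J$, then \eqref{atom} is an equality, and $\fix_{\tau_k}(g)\to1/J=\fix_\delta(g)$.

3. The number $\mu(q)/\varphi(q)$ is the mean of the primitive $q$-th roots of unity. Hence $\tau_\Q(g)=\int z\,d\omega_{\tau,g}=\tau(g)$ if $\omega_{\tau,g}$ is the Haar measure of a finite subgroup of $S^1$. For the Haar measure of $S^1$ both sides are zero. This settles the first case. In the second, $\omega_{\tau,g}$ is a countable convex combination of these Haar measures, weighted according to the distribution of the lengths of the orbits of $g$.
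\end{proof}

\begin{lemma}\label{galois}
If $\rho$ has finite image, then $\psi=(\chi_\rho)_\Q$ is a tame character, and $\rk_\rho(A)=\rk_\psi(A)$ for every matrix $A$ over $\Q\Gamma$.
\end{lemma}

\begin{proof}
Conjugate $\rho$ into $GL_d(F)$, where $F\subset\C$ is a finite Galois extension of $\Q$ which contains the eigenvalues of all $\rho(g)$. Regard $F^d$ as a rational vector space. The finite group $\rho(\Gamma)$ preserves a lattice in it, so we obtain a homomorphism $\widehat\rho\colon\Gamma\to GL_{d[F:\Q]}(\Z)$ with finite image. Over $\C$ it is the sum of the conjugates $\rho^\sigma$, where $\sigma$ runs through the Galois group of $F$.

The matrix $\rho^\sigma(A)$ arises from $\rho(A)$ by applying $\sigma$ to all entries, so it has the same rank. Thus $\widehat\rho$ and $\rho$ give the same normalized ranks. An eigenvalue $\zeta$ of $\rho(g)$ of order $q$ contributes
\[
\frac1{d[F:\Q]}\sum_\sigma\sigma(\zeta)=\frac1d\cdot\frac{\mu(q)}{\varphi(q)}
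\]
to the normalized trace of $\widehat\rho(g)$. Hence $\psi$ is the normalized character of $\widehat\rho$, and it is tame by Lemma \ref{tame}.
\end{proof}

\begin{lemma}\label{deform}
Let $\Gamma$ be finitely generated and let $\rho\colon\Gamma\to U(d)$ have amenable image. There are representations $\rho_j\colon\Gamma\to U(d)$ with finite images such that for each $g\in\Gamma$ we have $\rho_j(g)\to\rho(g)$, and $\fix_{\rho_j}(g)=\fix_\rho(g)$ for all large $j$.
\end{lemma}

\begin{proof}
We may assume that $\rho$ is irreducible, and we replace $\Gamma$ by its image. By \cite{Tits} it has a solvable subgroup of finite index. The closure of this subgroup is a compact solvable Lie group, whose identity component is a torus. So $\Gamma$ has an abelian normal subgroup $\Lambda$ of finite index. By Clifford theory, $\rho=\Ind_S^\Gamma\alpha$ for a subgroup $S\supset\Lambda$ and a representation $\alpha$ of $S$ in which $\Lambda$ acts by scalars.

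The group $\det\alpha(S)\subset S^1$ is finitely generated, so it is the product of a finite and a free abelian group. Hence there is a homomorphism $\xi\colon S\to\R$ such that the determinant of $\alpha_0:=e^{-2\pi i\xi}\alpha$ has finite image. The group $\alpha_0(\Lambda)$ consists of scalar matrices with finitely many possible determinants. It is therefore finite, and so is $\alpha_0(S)$.

Let $V\subset\R$ be the rational span of $1$ and $\xi(S)$. It has finite dimension. Choose $\Q$-linear maps $\lambda_j\colon V\to\Q$ with $\lambda_j(1)=1$ and $\lambda_j(v)\to v$ for all $v\in V$. For $j\ge1$ put
\[
\alpha_j:=e^{2\pi i\lambda_j\circ\xi}\alpha_0,\qquad\rho_j:=\Ind_S^\Gamma\alpha_j .
\]
These representations have finite images, and $\rho_j(g)\to\rho(g)$.

Let $h\in S$. If $\xi(h)$ is rational, then $\alpha_j(h)=\alpha(h)$. Otherwise $1$ is not an eigenvalue of $\alpha(h)$, because the eigenvalues of $\alpha_0(h)$ are roots of unity. Then $1$ is not an eigenvalue of $\alpha_j(h)$ for large $j$ either. In both cases the fixed spaces of $\alpha_j(h)$ and $\alpha(h)$ eventually have the same dimension. Finally, the fixed space of $g$ in an induced representation is the sum, over the orbits of $g$ on $\Gamma/S$, of the fixed spaces of $x^{-1}g^lx\in S$. Here $xS$ is a point of the orbit and $l$ is its length.
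\end{proof}

\begin{proposition}\label{dominate}
If $\rho$ has amenable image, then $\psi=(\chi_\rho)_\Q$ is a tame character, and $\rk_\rho(A)\le\rk_\psi(A)$ for every matrix $A$ over $\Q\Gamma$.
\end{proposition}

\begin{proof}
All assertions can be checked on finitely generated subgroups, so we can take representations $\rho_j$ as in Lemma \ref{deform}. By Lemma \ref{galois} the functions $\psi_j=(\chi_{\rho_j})_\Q$ are tame characters, and by Lemma \ref{cyclic} they converge to $\psi$. Lemma \ref{tame} shows that $\psi$ is a tame character. Lemmas \ref{semi}, \ref{galois} and \ref{tame} give
\[
\rk_\rho(A)\le\liminf_{j\to\infty}\rk_{\rho_j}(A)=\lim_{j\to\infty}\rk_{\psi_j}(A)=\rk_\psi(A).\qedhere
\]
\end{proof}

We can now prove the theorems.

\begin{proof}[Proof of Theorem \ref{algebraic}]
Put $\psi_k=(\chi_{\rho_k})_\Q$. By Lemma \ref{cyclic}, $\psi_k\to\tau_\Q=\tau$. Proposition \ref{dominate} and Lemma \ref{tame} yield
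\[
\limsup_{k\to\infty}\rk_{\rho_k}(A)\le\lim_{k\to\infty}\rk_{\psi_k}(A)=\rk_\tau(A).
\]
Since $\Real\chi_{\rho_k}\to\tau$, Lemma \ref{semi} gives the opposite inequality, and then the convergence of $b_\pm^{\rho_k}(M)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{general} and \ref{main}]
In Theorem \ref{general}, condition (a) implies (b) by Theorem \ref{algebraic} and Lemma \ref{border}. It implies the convergence of Betti numbers by \eqref{bettirank}. Clearly (b) implies (c).

Assume (c) and fix $g\in\Gamma$. For integers $u$ and $v>0$ put $a(t)=v(t+t^{-1})-2u$. We realize this form by the usual handle construction, compare \cite[Theorem 5.8]{Wall}. Start with an unknot in $\partial(S^1\times D^3)$ and make $v$ crossing changes, each along a finger which runs once around $S^1$. With the appropriate sign, each adds $t+t^{-1}$ to the equivariant self-linking number. The constant term can be prescribed by the framing. Attaching a $2$-handle along this null-homotopic knot gives a manifold $W\simeq S^1\vee S^2$ whose intersection form over $\Z[t^{\pm1}]$ is $(a(t))$.

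Send $t$ to $g$ and put $s=u/v$. For every character $\chi$ we get
\begin{equation}\label{test}
\sign^\chi(W,\partial W)=\int\sgn(\Real z-s)\,d\omega_{\chi,g}(z)=:F_\chi(s).
\end{equation}
The integral defines a bounded monotone function of $s\in\R$, and
\[
F_\chi(1)=\fix_\chi(g)-1,\qquad\int_{-1}^1F_\chi(s)\,ds=2\Real\chi(g).
\]
By (c), $F_{\chi_{\rho_k}}(s)\to F_\tau(s)$ for all rational $s$, hence at all points of continuity of $F_\tau$. The two formulas and dominated convergence give (a), since a rational character is real.

By parts 2 and 3 of Lemma \ref{cyclic}, Theorem \ref{main} is the case $\tau=\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{betti}]
For the circle with monodromy $g$ we have $b_0(S^1;\rho)/\dim\rho=\fix_\rho(g)$, so the condition is necessary. If it holds, the tame characters $(\chi_{\rho_k})_\Q$ converge by Lemma \ref{cyclic}. Now apply Lemma \ref{galois}, Lemma \ref{tame} and \eqref{bettirank}.
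\end{proof}

\begin{proof}[Proof of Corollary \ref{SL}]
The center of $\Gamma$ is trivial. So by Bekka's theorem \cite{Bekka}, every indecomposable character of $\Gamma$ is either $\delta$ or the normalized character of an irreducible representation of some $SL_m(\Z/N)$. In particular, all irreducible representations have finite image. By Theorem \ref{main} it suffices to show that $\chi_{\rho_k}\to\delta$ if the $\rho_k$ are irreducible and $\dim\rho_k\to\infty$.

Otherwise a subsequence converges to a character $\tau\ne\delta$. As $\tau$ is a countable convex combination of indecomposable characters, $\tau-c\chi_\pi$ is positive definite for some irreducible representation $\pi$ and some $c>0$. Since $\Gamma$ has property (T), its maximal $C^*$-algebra contains an element $P$ which acts in every unitary representation as the projection onto the invariant vectors. Regard characters as states on this algebra. Then $(\chi_{\rho_k}\overline{\chi_\pi})(P)=0$ as soon as $\dim\rho_k>\dim\pi$, while $(\tau\overline{\chi_\pi})(P)\ge c/(\dim\pi)^2$. This is impossible, because pointwise convergence of characters implies weak-$*$ convergence of the states.
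\end{proof}

For towers of finite normal coverings, the next result is due to Vaillant and is discussed in \cite[Section 1]{LS}. Friedl \cite{Friedl} applied such approximations to knots. The analytic part of the proof is that of Cheeger and Gromov \cite[Section 7]{CG}.

\begin{corollary}\label{eta}
Let $N$ be a closed oriented Riemannian manifold of dimension $4n-1$ with a $\Gamma$-covering $\overline N$. If the representations $\rho_k$ have amenable images and $\chi_{\rho_k}\to\delta$, then the $\eta$-invariants of the twisted odd signature operators satisfy
\[
\lim_{k\to\infty}\frac{\eta(N;\rho_k)}{\dim\rho_k}=\eta^{(2)}(\overline N).
\]
\end{corollary}

\begin{proof}
We may assume that $\overline N$ is connected. Let $D$ be the odd signature operator on forms of even degree. Write $\tr_k$ for the trace of the twisted operators divided by $\dim\rho_k$, and $\tr_\delta$ for the $\Gamma$-trace. The normalized $\eta$-invariants are the integrals $\pi^{-1/2}\int_0^\infty t^{-1/2}\tr(De^{-tD^2})\,dt$ for these traces.

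Fix $T>0$. We have $\tr_k(De^{-tD^2})=\sum_g\chi_{\rho_k}(g)\kappa_t(g)$ and $\tr_\delta(De^{-tD^2})=\kappa_t(1)$. Here $\kappa_t(g)$ is the integral, over $x$ in a fundamental domain, of the trace of the kernel on $\overline N$ between $x$ and $gx$. For $g\ne1$ the distance from $x$ to $gx$ is at least a positive constant times the word length of $g$. The Gaussian off-diagonal estimates of \cite{CGT} and the at most exponential growth of $\Gamma$ therefore give
\[
\sum_{g\ne1}\ \sup_{0<t\le T}\abs{\kappa_t(g)}<\infty .
\]
By dominated convergence the integrals over $(0,T]$ converge to the corresponding integral for $\tr_\delta$. In the same way $\tr_k(e^{-TD^2})\to\tr_\delta(e^{-TD^2})$.

For real $x\ne0$ we have $\bigl|\pi^{-1/2}\int_T^\infty t^{-1/2}xe^{-tx^2}dt\bigr|\le e^{-Tx^2}$, and for $x=0$ the integral vanishes. So the contribution of $[T,\infty)$ is bounded by the trace of $e^{-TD^2}$ minus the normalized dimension of $\ker D$. By Hodge theory this dimension is the sum of the normalized even Betti numbers, which converge by Theorem \ref{main}. Hence
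\[
\limsup_{k\to\infty}\abs{\frac{\eta(N;\rho_k)}{\dim\rho_k}-\eta^{(2)}(\overline N)}
\le2\Bigl(\tr_\delta(e^{-TD^2})-\sum_pb_{2p}^{(2)}(\overline N)\Bigr).
\]
The right side tends to $0$ as $T\to\infty$.
\end{proof}

\begin{remark}\label{examples}
Two examples for $\Gamma=\langle t\rangle\cong\Z$ illustrate the hypotheses.

For $d\ge2$ choose a prime $p>d^2$. Put $\zeta=e^{2\pi i/p}$ and $a=\lfloor p/d\rfloor$, and let $\rho_d(t)=\diag(\zeta^a,\zeta^{2a},\dots,\zeta^{da})$. These eigenvalues are within $2\pi/d$ of the $d$-th roots of unity, so $\chi_{\rho_d}\to\delta$. The values of $\chi_{\rho_d}$ generate a field of degree $p-1$, and the Galois conjugate $\diag(\zeta,\dots,\zeta^d)$ of $\rho_d(t)$ is within $2\pi/d$ of the identity. Thus only the average of the conjugates can be controlled.

In Theorem \ref{general} some condition on $\tau$ is needed. Let $\tau(t^j)=w^j$ with $w=(3+4i)/5$, which is not a root of unity. Let $\rho_k(t)$ be roots of unity which tend to $w$ and have real part greater than $3/5$. Then $\chi_{\rho_k}\to\tau$ and $\fix_{\rho_k}\to\fix_\tau$. But for $s=3/5$ the manifold in \eqref{test} has signature $1$ for every $\rho_k$ and signature $0$ for $\tau$.
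\end{remark}

\begin{remark}
The proofs of Theorems \ref{main}, \ref{general} and \ref{algebraic} use the representations only through Proposition \ref{dominate}. They therefore apply to all characters which satisfy its conclusion, in particular to characters which are both rational and tame. The characteristic function of a normal subgroup $N$ is of this kind if $\Gamma/N$ satisfies the determinant conjecture, by the last lemma of \cite[Section 1]{LS}. This includes all sofic quotients \cite{ES}, and it recovers the extension to infinite quotients in \cite{LS}. It does not give all quotients, since the determinant conjecture is false in general according to \cite{OpenAI}.
\end{remark}

\section{Two refinements}\label{sec:refine}

\subsection{Complex version}

Lemma \ref{galois} requires rational coefficients. For the limit $\delta$ we remove this restriction, and at the same time we admit certain non-amenable images. We rely on two results about a finitely generated residually finite group $\Gamma$ and a matrix $A=\sum_gA_g\,g$ over $\C\Gamma$. Both are special cases of theorems on sofic groups.
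\begin{enumerate}
\item[(J)] If $(\Gamma_j)$ is a descending sequence of normal subgroups of finite index with trivial intersection, then $\rk_{\C[\Gamma/\Gamma_j]}(A)\to\rk_\delta(A)$ \cite[Theorem 1.3]{Jaikin}.
\item[(BJ)] For every homomorphism $\pi\colon\Gamma\to GL_e(\C)$, the matrix $A^\pi:=\sum_g(A_g\otimes\pi(g))\,g$ satisfies $\rk_\delta(A^\pi)=e\cdot\rk_\delta(A)$ \cite[Theorem 1.1]{BJ}.
\end{enumerate}

\begin{theorem}\label{complex}
Let $\rho_k$ be representations of a group $\Gamma$ with amenable images and $\chi_{\rho_k}\to\delta$. Let $\pi_k$ be arbitrary representations of bounded dimension. Then
\[
\rk_{\rho_k\otimes\pi_k}(A)\to\rk_\delta(A),\qquad
b_\pm^{\rho_k\otimes\pi_k}(M)\to b_\pm^\delta(M)
\]
for all matrices $A$ and all selfadjoint matrices $M$ over $\C\Gamma$. In particular, the limit formulas of Theorem \ref{main} hold for $\rho_k\otimes\pi_k$.
\end{theorem}

We use an elementary bound for the loss of rank under specialization.

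\begin{lemma}\label{grid}
Let $P$ be a matrix with $N$ rows whose entries are complex polynomials of degree at most $D$ in $m$ variables. For every $t\in\C^m$ and $J\ge1$ there is $x\in\{1,\dots,J\}^m$ with
\[
\rank P(t)\le\rank P(x)+mND/J .
\]
\end{lemma}

\begin{proof}
We can replace the coordinates of $t$ one after the other, so let $m=1$. Let $s\le N$ be the largest rank which $P$ attains. A non-zero $s\times s$ minor has degree at most $ND$, and it vanishes at $x$ to order at least $s-\rank P(x)$. Hence $s-\rank P(x)\le ND/J$ for one of the $J$ points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{complex}]
The normalized characters of $\rho_k\otimes\pi_k$ converge to $\delta$. By Lemma \ref{semi} we only have to prove $\limsup\rk_{\rho_k\otimes\pi_k}(A)\le\rk_\delta(A)$. We may assume that $\Gamma$ is finitely generated. A small perturbation of a complex matrix does not lower its rank. So by Lemma \ref{deform} we may also assume that the $\rho_k$ have finite images. Since $\chi_{\rho_k}\to\delta$, the group $\Gamma$ is residually finite.

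Suppose first that the $\pi_k$ are trivial. The coefficients of $A$ lie in a finite extension $F$ of a field $F_0=\Q(t_1,\dots,t_m)$, where $t_1,\dots,t_m\in\C$ are algebraically independent. Replace each coefficient by the matrix of multiplication with it on the $F_0$-vector space $F$, and clear denominators. The result is $B(t)$ for a matrix $B$ over $\Q[x_1,\dots,x_m]\Gamma$. Up to multiplication with invertible complex matrices, $B(t)$ is the direct sum of the conjugates $A^\sigma$, where $\sigma$ runs through the $F_0$-embeddings $F\to\C$. One of these conjugates is $A$, and each of them satisfies the inequality of Lemma \ref{semi}. It is therefore enough to show
\begin{equation}\label{goal}
\limsup_{k\to\infty}\rk_{\rho_k}(B(t))\le\rk_\delta(B(t)).
\end{equation}
In the regular representation of a finite quotient, $B$ becomes a matrix over $\Q[x_1,\dots,x_m]$, whose rank is largest at $t$. Hence (J) gives $\rk_\delta(B(x))\le\rk_\delta(B(t))$ for all $x\in\Z^m$; this use of (J) is taken from \cite{BJ}. Let $B$ have $r$ rows and degree at most $D$. Apply Lemma \ref{grid} to $\rho_k(B)$, and Theorem \ref{algebraic} with $\tau=\delta$ to the finitely many matrices $B(x)$ with $x\in\{1,\dots,J\}^m$. We obtain
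\[
\limsup_{k\to\infty}\rk_{\rho_k}(B(t))\le\max_x\rk_\delta(B(x))+\frac{mrD}J
\le\rk_\delta(B(t))+\frac{mrD}J .
\]
As $J$ is arbitrary, \eqref{goal} follows.

Now let the $\pi_k$ be arbitrary. For each $e$, the affine variety $\Hom(\Gamma,GL_e(\C))$ has finitely many irreducible components, all defined over $\overline\Q$. After splitting the sequence into finitely many parts, we can assume that all $\pi_k$ lie on one such component. Let $L\subset\C$ be a countable algebraically closed field containing the coefficients of $A$. Choose a complex point $\pi$ of the component which is generic over $L$; it need not be unitary. Each $\rho_k$ can be conjugated into matrices over $\overline\Q$. Then the minors of $(\rho_k\otimes\pi')(A)$ are regular functions of $\pi'$ defined over $L$, and those which vanish at $\pi$ also vanish at $\pi_k$. Thus
\[
\rk_{\rho_k\otimes\pi_k}(A)\le\tfrac1e\rk_{\rho_k}(A^\pi).
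\]
By the first part of the proof the right side tends to $\frac1e\rk_\delta(A^\pi)$, which equals $\rk_\delta(A)$ by (BJ).
\end{proof}

\subsection{Quantitative version}

In this subsection $\Gamma$ is residually finite and has a fixed finite generating set. Let $B_R$ be the set of its non-trivial elements of word length at most $R$. For Betti numbers of finite coverings, logarithmic estimates of the following kind go back to Clair and Whyte \cite{CW}. We do not know whether the rates are optimal.

\begin{theorem}\label{rate}
For each $4n$-dimensional Poincar\'e pair over $\Gamma$ there is a constant $C$ with the following property. Let $R\ge3$, let $\rho$ be a representation with amenable image, and put
\[
E(\rho):=\abs{\frac{\sign(X,Y;\rho)}{\dim\rho}-\sign^{(2)}(\overline X,\overline Y)} .
\]
\begin{enumerate}
\item If $\theta\ge0$ bounds $\abs{\chi_\rho}$ and $\abs{(\chi_\rho)_\Q}$ on $B_R$, then $E(\rho)\le C/\ln R+C^R\theta$.
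\item If $\rho$ has finite image and $\chi_\rho$ vanishes on $B_R$, then $E(\rho)\le C/\ln R$.
\item If $\abs{\chi_\rho}\le1/R$ on $B_R$, then $E(\rho)\le C/\ln\ln R$.
\end{enumerate}
\end{theorem}

Part 2 applies to $\rho=\C[\Gamma/\Gamma_k]$ if $\Gamma_k$ is normal of finite index and disjoint from $B_R$. It also applies to every representation induced from a representation of such a $\Gamma_k$ with finite image.

\begin{proof}
Take $M\in M_r(\Z\Gamma)$ from Lemma \ref{border}, and put $K=\max(2,\norm M_1)$, $\chi=\chi_\rho$ and $\psi=\chi_\Q$. We omit $M$ from the notation for spectral measures. Since $E(\rho)\le2r$, we may assume that $R$ is large.

1. Let $l\ge1$ bound the word lengths of the elements occurring in $M$. Put $D=\lfloor R/l\rfloor$ and $\epsilon=D^{-1/2}$. Let $u$ be a function on $[-K,K]$ with $\abs u\le1$ and Lipschitz constant $1/\epsilon$. By Jackson's theorem there is a polynomial $p$ of degree at most $D$ with $\abs{u-p}\le cK/\sqrt D\le1$ on this interval, where $c$ is an absolute constant.

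Expand $p(x)=\sum_{j\le D}p_jT_j(x/K)$ in Chebyshev polynomials. Then $\abs{p_j}\le4$, and the recursion for the $T_j$ gives $\norm{T_j(M/K)}_1\le3^jr$. So $\norm{p(M)}_1\le2r\,3^{D+1}$. The entries of $p(M)$ are supported on $B_R\cup\{1\}$, where $\chi$ and $\psi$ differ from $\delta$ by at most $\theta$. By \eqref{moments} we get, for $\tau=\chi$ and for $\tau=\psi$,
\begin{equation}\label{lip}
\abs{\int u\,d\nu_\tau-\int u\,d\nu_\delta}\le\beta:=\frac{2rcK}{\sqrt D}+2r\,3^{D+1}\theta .
\end{equation}

Let $I=\{0<\abs x<\epsilon\}$. By Proposition \ref{dominate}, $\psi$ is tame and $\nu_\chi(\{0\})\ge\nu_\psi(\{0\})$. Applying \eqref{lip} to $u(x)=\max(0,\min(1,2-\abs x/\epsilon))$ yields
\[
\nu_\chi(I)\le\int u\,d\nu_\chi-\nu_\chi(\{0\})
\le\int u\,d\nu_\psi-\nu_\psi(\{0\})+2\beta
\le\frac{r\ln K}{-\ln(2\epsilon)}+2\beta .
\]
As $\Gamma$ is residually finite, $\delta$ is tame by Lemma \ref{tame}. The function $\max(-1,\min(1,x/\epsilon))$ equals $\sgn x$ outside $I$ and differs from it by at most $1$ on $I$. Applying \eqref{lip} to this function, we find
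\[
E(\rho)\le\beta+\nu_\chi(I)+\nu_\delta(I)\le3\beta+\frac{2r\ln K}{-\ln(2\epsilon)} .
\]
This proves part 1, with a constant $C_0\ge2$.

2. By the proof of Lemma \ref{galois}, $\psi(g)$ is the mean of the Galois conjugates of $\chi(g)$. So we can take $\theta=0$ in part 1.

3. Put $J=\lfloor\sqrt R\rfloor$ and let $g\in B_J$. If $g$ has order at most $J$, then $\psi(g)$ is the mean of the values of $\chi$ on the generators of $\langle g\rangle$. These lie in $B_R$, so $\abs{\psi(g)}\le1/R$. Otherwise $g^j\in B_R$ for $0<\abs j<J$, and by \eqref{atom} every atom of $\omega_{\chi,g}$ has mass at most $1/J+1/R\le2/J$. Hence $a_q(\chi,g)\le2\varphi(q)/J$. Split the series for $\psi(g)$ at $Q=J^{2/3}$ and use $\varphi(q)\ge\sqrt{q/2}$. This gives
\[
\abs{\psi(g)}\le\frac{2Q}J+\sqrt{\frac2Q}\le4J^{-1/3}.
\]
Now apply part 1 with $\theta=4J^{-1/3}$ and with the radius $R'=\lfloor\ln R/(12\ln C_0)\rfloor\le J$. Since $C_0^{R'}\theta=O(R^{-1/12})$, we obtain $E(\rho)=O(1/\ln\ln R)$, with constants independent of $\rho$.
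\end{proof}

\end{document}
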